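\documentclass[10pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{tw}{Theorem}[section]
\newtheorem{lem}[tw]{Lemma}
\newtheorem{cor}[tw]{Corollary}
\theoremstyle{definition}
\newtheorem{deft}[tw]{Definition}
\newtheorem{rem}[tw]{Remark}

\newcommand{\ot}{\otimes}
\newcommand{\id}{\mathrm{id}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\QG}{\mathbb{G}}
\numberwithin{equation}{section}

\begin{document}

\title{Quantum symmetries of Bratteli diagrams and the admissibility conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The admissibility conjecture asserts that every finite-dimensional unitary representation of a locally compact quantum group has an invertible transpose. We show that it fails, already in dimension two. The counterexample $\QG$ is built from symmetries of the Bratteli diagrams shared by a compact semisimple Lie group $K$ and its $q$-deformation. Every finite-dimensional unitary representation of $K$ extends to $\QG$, and a finite-dimensional unitary representation of $\QG$ is admissible exactly when it is trivial on $K$.
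\end{abstract}

\maketitle

\section*{Introduction}

The coefficients of a finite-dimensional unitary representation of a locally compact group are functions on a compact group. For quantum groups a condition is needed. By a theorem of Woronowicz (\cite{Wor1}), the entries of a finite-dimensional unitary representation $\cU=(\cU_{kl})$ generate a compact quantum group when the transposed matrix $\cU^t=(\cU_{lk})$ is invertible. Such representations are called \emph{admissible}, and So{\l}tan used them to define the quantum Bohr compactification (\cite{Sol}). Daws conjectured in \cite{Daws} that for locally compact quantum groups admissibility is automatic. This is known for compact quantum groups and for Kac algebras, and he proved it for discrete quantum groups. The strongest result we know of is due to Das, Daws and Salmi (\cite{DDS}), who established the conjecture for all unimodular quantum groups and for a class of bicrossed products. The question also matters in ergodic theory, since it is admissible subrepresentations that enter the description of weak mixing (\cite{Vis}) and of property (T) (\cite{DDS}).

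In this article we disprove the conjecture. For each simply connected compact semisimple Lie group $K$ we construct a second countable locally compact quantum group $\QG$ containing $K$, find all its finite-dimensional unitary representations, and determine which of them are admissible (Theorems \ref{class} and \ref{main}). For $K=SU(2)$ we obtain an irreducible non-admissible representation of dimension two, which is the smallest possible. This representation is weakly mixing.

The method has a parallel in the work of Bhowmick, Goswami and Skalski on $AF$ algebras (\cite{BGS}). They consider the symmetries preserving all levels of a filtered algebra, read them off from its Bratteli diagram, and assemble them into a quantum group by passing to the limit. Their symmetries fix the root of the diagram, and the resulting quantum groups are compact. We use the fusion graphs of $K$, which are also the fusion graphs of the deformation $K_q$, and we allow the root to move. A representation of $\QG$ then consists of a representation of $K$ and an identification of the two diagrams, chosen freely at each vertex. Classical and quantum dimensions put different weights on the diagrams. The scaling group of $\QG$ measures the difference, and a determinant shows that it cannot be removed by a change of basis.

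Our construction has several relatives. It resembles a bicrossed product (\cite{VV}) in which one of the two subgroups has been replaced by a coideal; for algebraic structures of this kind see \cite{Sch} and \cite{DCD}. Non-compact quantum automorphism groups of graphs and of more general discrete structures were introduced by Rollier and Vaes (\cite{RV}, \cite{Rol}). We quote no theorems from these works or from \cite{BGS}, and we verify the axioms directly.

The article is organised as follows. After fixing notation, we introduce in Section 1 a crossed product and construct its symmetries from Bratteli diagrams. In Section 2 we define the dual of $\QG$ and find its Haar weight, whose modular group is computed in Section 3. Section 4 contains the classification of representations and the main theorem. In Section 5 we discuss $K=SU(2)$ and weak mixing.

\section*{Notations and preliminaries}

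We write $\ot$ for tensor products of Hilbert spaces and of von Neumann algebras, and $\odot$ for the algebraic one. We use leg notation and Sweedler notation. Homomorphisms are unital and $^*$-preserving. The letter $H$ always denotes a non-zero finite-dimensional Hilbert space.

For compact quantum groups we refer to \cite{NT}. Let $\cO$ be the Hopf $^*$-algebra of a compact quantum group with Haar state $h$. Let $u^v\in\cO\odot B(H_v)$, $v\in I$, be its irreducible unitary representations, the trivial one being labelled by $0$. Put
\[ X=\prod_{v\in I}B(H_v),\qquad V=\bigoplus_{v\in I}u^v. \]
Formulas involving such direct sums are read block by block. The coproduct $\delta:X\to X\ot X$ is determined by $(\id\ot\delta)V=V_{12}V_{13}$, and its counit $\eps$ is the evaluation at $0$. We identify finite-dimensional unitary representations with normal homomorphisms $\pi:X\to B(H)$. Two standard facts will be used.

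(C1) The GNS space of $h$ carries a faithful normal representation of $X$, in which $H_v$ has multiplicity $\dim H_v$ and $V(x\ot1)V^*=\delta(x)$. On the entries of $u=u^v$ it is given by $x\Lambda(u_{kl}^*)=\sum_m x_{mk}\Lambda(u_{ml}^*)$.

(C2) There are positive invertible $\rho_v\in B(H_v)$ such that, for $u=u^v$ and $d_v=\Tr\rho_v$,
\[ h(u_{ms}^*u_{ls'})=\begin{cases} d_v^{-1}(\rho_v)_{lm}&\text{if } s=s',\\ 0&\text{otherwise.}\end{cases} \]
The family $\rho=(\rho_v)$ satisfies $\delta(\rho)=\rho\ot\rho$. The weight $\psi=\sum_v d_v\Tr(\rho_v\,\cdot)$ is right invariant: $(\psi\ot\id)\delta(x)=\psi(x)1$. The quantum dimension $d$ is additive and multiplicative, and $d_{\bar v}=d_v$. For a compact group $\rho=1$ and $\psi$ is also left invariant.

A \emph{locally compact quantum group} (\cite{KV}) is a von Neumann algebra $M$ with a coassociative normal homomorphism $\Delta:M\to M\ot M$, admitting a left invariant and a right invariant normal semifinite faithful weight. Let $\varphi$ be the left invariant weight, $\nabla$ its modular operator and $\sigma$ its modular group. The multiplicative unitary $W\in M\ot\hat M$ satisfies $(\Delta\ot\id)W=W_{13}W_{23}$, and its slices $(\id\ot\omega)W$ are $\sigma$-weakly dense in $M$. Only scalars satisfy $\Delta(a)=a\ot 1$. By the \emph{dual} of $(M,\Delta)$ we mean the locally compact quantum group
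\[ \QG=(\hat M,\Delta_\QG),\qquad \Delta_\QG(y)=W(y\ot1)W^*. \]
(This coproduct is opposite to the one in \cite{KV}.) Thus $(\id\ot\Delta_\QG)W=W_{12}W_{13}$. Up to the sign of $t$, the scaling group of $\QG$ is $\tau_t(y)=\nabla^{it}y\nabla^{-it}$. With the appropriate sign, its antipode is $S=R\circ\tau_{\pm i/2}$, where $R$ is the unitary antipode, and $S^2=\tau_{\pm i}$.

A \emph{unitary representation} of $\QG$ on $H$ is a unitary $\cU\in B(H)\ot\hat M$ with $(\id\ot\Delta_\QG)\cU=\cU_{12}\cU_{13}$. Its entries lie in the domain of $S$, and $S(\cU_{kl})=\cU_{lk}^*$ (\cite{Wor2}). It is \emph{admissible} if $\cU^t$, or equivalently $\overline{\cU}=(\cU_{kl}^*)$, is invertible. By spectral permanence it does not matter whether invertibility is taken over $\hat M$ or over the multiplier algebra of $C_0(\QG)$.

\section{Symmetries arising from a pair of Bratteli diagrams}

In this section we build a filtered algebra out of $K$ and $K_q$, and show that an identification of their Bratteli diagrams produces a symmetry of it. The passage to the limit rests on the following familiar lemma.

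\begin{lem}\label{ext}
Let $P,Q$ be von Neumann algebras with faithful normal states $\omega,\omega'$, and let $\cP\subset P$ be a $\sigma$-weakly dense unital $^*$-subalgebra. A homomorphism $\theta:\cP\to Q$ with $\omega'\circ\theta=\omega|_{\cP}$ extends to an injective normal homomorphism on $P$.
\end{lem}

\begin{proof}
Let $\xi$ be the GNS vector of $\omega'$. On the closure of $\theta(\cP)\xi$ the representation $\theta$ is unitarily equivalent to the GNS representation of $\omega$. Restriction to this subspace is faithful on $\theta(\cP)''$, because $\xi$ is separating.
\end{proof}

Fix a non-trivial simply connected compact semisimple Lie group $K$ and $0<q<1$. The irreducible representations of $K$ and $K_q$ are labelled by the same countable set $I$. They have the same dimensions $n_v$ and the same fusion multiplicities $N_{pv}^w$, while the quantum dimensions for $K_q$ satisfy
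\begin{equation}\label{dim} d_v>n_v\qquad(v\neq0) \end{equation}
(see \cite[Section 2.4]{NT}). Nothing else about $K_q$ will be needed. We use the same spaces $H_v$ for both, and write $\cO,V,\delta$ for $K$ and $\cO',V',\delta'$ for $K_q$. So $\delta$ and $\delta'$ are two coproducts on one algebra $X$, with a common counit $\eps$. From now on $\rho,d_v,\psi$ refer to $K_q$. The invariant weight for $\delta$ is the trace $\tr=\sum_v n_v\Tr_{H_v}$.

Let $\cA=\cO*\cO'$ be the free product. It is the Hopf $^*$-algebra of a compact quantum group, whose non-trivial irreducible representations are the alternating tensor products of non-trivial irreducible representations of $K$ and $K_q$ (\cite{Wang}). Denote its coproduct by $\Delta_\cA$, its Haar state by $h$ and its von Neumann algebra by $L$. Let $Y,U,\delta_Y$ be the analogues of $X,V,\delta$. There are restriction maps $r,r':Y\to X$ with $(\id\ot r)U=V$ and $(\id\ot r')U=V'$.

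By (C1) the GNS spaces of $K$ and $K_q$ are equivalent representations of $X$. Identify them with one space $\cK$, which then carries a representation $\lambda$ of $\cA$. Conjugation by $(\lambda\ot\id)V$ and by $(\lambda\ot\id)V'$ maps $X\ot1$ into $X\ot X$. Taking tensor products, we see that conjugation by $(\lambda\ot\id)U$ defines a normal homomorphism $\alpha:X\to X\ot Y$ with
\begin{equation}\label{act}
(\alpha\ot\id)\alpha=(\id\ot\delta_Y)\alpha,\qquad(\id\ot r)\alpha=\delta,\qquad(\id\ot r')\alpha=\delta'.
\end{equation}

Let $P\subset B(\cK)\ot L$ be the crossed product, that is, the von Neumann algebra generated by $x\ot1$ for $x\in X$ and $(\lambda\ot\id)\Delta_\cA(a)$ for $a\in\cA$. We denote these elements simply by $x$ and $a$. In $P$ we have
\begin{equation}\label{cov}
U(x\ot1)U^*=\alpha(x),\quad\text{or equivalently}\quad ax=\sum(a_{(1)}\cdot x)\,a_{(2)},
\end{equation}
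where $u_{kl}\cdot x$ is the $(k,l)$ entry of the $u$-component of $\alpha(x)$. Hence $\cP=\mathrm{span}\,X\cA$ is a $\sigma$-weakly dense $^*$-subalgebra of $P$. The maps $\id\ot\Delta_\cA$ and $\id\ot h$ restrict to a coaction $\gamma:P\to P\ot L$ and a faithful normal conditional expectation $E:P\to X$, with
\[ \gamma(xa)=(x\ot1)\Delta_\cA(a),\qquad E(xa)=h(a)x,\qquad E=(\id\ot h)\gamma. \]
By Lemma \ref{ext} we may regard $L$ as a subalgebra of $P$. In particular $V\in L\ot X$ can also be read as an element of $P\ot P$.

The multiplication map $X\odot\cA\to\cP$ is bijective. Indeed, if $\sum x_ka_k=0$ and the matrix $(h(a_ka_l^*))$ is the identity, then $x_l=E(\sum_k x_ka_ka_l^*)=0$. So any pair of homomorphisms of $X$ and $\cA$ satisfying \eqref{cov} defines a homomorphism of $\cP$. Note that $\cP$ is the increasing union of the levels $\cP_n$ spanned over $X$ by words of length at most $n$ in $\cO$ and $\cO'$.

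\begin{deft}
A \emph{symmetry} of $P$ with coefficients in a von Neumann algebra $N$ is a normal homomorphism $\theta:P\to N\ot P$ such that
\[ (\id\ot\gamma)\theta=(\theta\ot\id)\gamma,\qquad\theta(c)=1\ot c\quad(c\in\cO). \]
\end{deft}

The first condition forces $\theta$ to preserve the levels. It plays the part that commutation with the Dirac operator plays in \cite{BGS}.

\begin{deft}
Let $\pi:X\to B(H)$ be a representation of $K$. A \emph{matching} for $\pi$ is a unitary $\Omega\in B(H)\ot X$ such that $(\id\ot\eps)\Omega=1$ and
\begin{equation}\label{match}
\Omega\,(\pi\ot\id)\delta(x)\,\Omega^*=(\pi\ot\id)\delta'(x)\qquad(x\in X).
\end{equation}
\end{deft}

The embeddings $(\pi\ot\id)\delta$ and $(\pi\ot\id)\delta'$ of $X$ into $B(H)\ot X$ have the same Bratteli diagram, namely the fusion graph of $\pi$. A matching identifies their edge spaces.

\begin{tw}\label{sym}
Every $\pi$ admits a matching. For each matching $\Omega$ there is a symmetry $\theta_{\pi,\Omega}$ of $P$ with coefficients in $B(H)$, given on $x\in X$, $c\in\cO$ and $c'\in\cO'$ by
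\[ x\mapsto(\pi\ot\id)\delta(x),\qquad c\mapsto1\ot c,\qquad c'\mapsto\Omega^*(1\ot c')\Omega. \]
\end{tw}

\begin{proof}
For each $v$ the two representations of $X$ on $H\ot H_v$ appearing in \eqref{match} are equivalent, as the fusion rules agree. For $v=0$ both are equal to $\pi$. So a matching can be chosen one vertex at a time.

The stated formulas define homomorphisms $\theta$ of $X$ and of $\cA$ into $B(H)\odot\cP$. We check \eqref{cov}. For $V$ it reads $V_{23}\theta(x)_{12}V_{23}^*=(\theta\ot\id)\delta(x)$, which is the coassociativity of $\delta$. For $V'$ we use \eqref{match} twice:
\[ \Omega_{12}^*V'_{23}\Omega_{12}\,\theta(x)_{12}\,\Omega_{12}^*V'^*_{23}\Omega_{12}
=\Omega_{12}^*\,(\pi\ot\delta')\delta'(x)\,\Omega_{12}=(\theta\ot\id)\delta'(x). \]
By \eqref{act} the relation passes to tensor products, and so from each level to the next. Thus $\theta$ is a homomorphism on $\cP$.

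The equality $(\id\ot\gamma)\theta=(\theta\ot\id)\gamma$ holds on $X$, $\cO$ and $\cO'$, because $\gamma$ fixes $X$. So it holds on $\cP$, and slicing with $h$ gives $(\id\ot E)\theta=\theta E$. Let $\nu$ be a faithful normal state on $B(H)\ot X$. As $\theta|_X$ is normal and injective, Lemma \ref{ext} applies to the states $\nu\circ\theta\circ E$ and $\nu\circ(\id\ot E)$. The normal extension of $\theta$ is a symmetry.
\end{proof}

\section{The quantum group of symmetries}

We now locate inside $P$ a locally compact quantum group governing these symmetries. Put $j=(\eps\ot\id)\alpha:X\to Y$. By \eqref{act},
\begin{equation}\label{j} rj=r'j=\id,\qquad\delta_Yj=(j\ot\id)\alpha. \end{equation}
Define unitaries
\[ Z=(\id\ot j)V,\qquad\Psi=UZ^*,\qquad\Theta=V'V^*=(\id\ot r')\Psi. \]
For a finite-dimensional representation $u$ of the free product we write $\Psi^u$ for the corresponding block, whose entries lie in $\cA$. Let $B\subset\cA$ be the linear span of the entries of all the $\Psi^u$.

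\begin{lem}\label{B}
The space $B$ is a unital $^*$-algebra and $\Delta_\cA(B)\subset\cA\odot B$. If $b\in B$, and if $c_1,c_2$ both lie in $\cO$ or both lie in $\cO'$, then
\begin{equation}\label{indep} h(c_1bc_2)=h(b)h(c_1c_2). \end{equation}
\end{lem}

\begin{proof}
Define a linear map $\varpi:\cA\to\cO$ by $(\varpi\ot\id)U=Z$. By \eqref{j} it is the identity on $\cO$, and
\[ (\varpi\ot\id\ot\id)(U_{12}U_{13})=(\id\ot(j\ot\id)\alpha)V. \]
Applying $jr$ to the second leg replaces $U_{12}$ by $Z_{12}$ on the left and does not change the right side. Therefore
\begin{equation}\label{mod} \varpi(aa')=\varpi(\varpi(a)a')\qquad(a,a'\in\cA). \end{equation}
Let $B_0=\{b\in\cA:(\id\ot\varpi)\Delta_\cA(b)=b\ot1\}$. By \eqref{mod} this is a unital algebra. Also by \eqref{mod},
\[ (\varpi\ot\id)\Psi=(\varpi\ot\id)(ZZ^*)=1,\qquad(\varpi\ot\id)(\Psi^*)=(\varpi\ot\id)(UU^*)=1. \]
The blocks of $Z$ are unitary representations of $K$, so $(\Delta_\cA\ot\id)\Psi=U_{13}\Psi_{23}Z_{13}^*$. It follows that $\Delta_\cA(B)\subset\cA\odot B$, and that the entries of both $\Psi$ and $\Psi^*$ lie in $B_0$.

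Let $S_\cA$ be the antipode of $\cA$. The map $a\mapsto\sum a_{(1)}S_\cA(\varpi(a_{(2)}))$ is the identity on $B_0$ and sends the entries of $U$ to those of $\Psi$. Hence $B=B_0$, and this algebra is selfadjoint.

To prove \eqref{indep} for $\cO$, let $b$ be an entry of $\Psi^u$ with $u$ irreducible. If $u$ is a representation of $K$, then $\Psi^u=1$. Otherwise $b$ and $c_1bc_2$ are coefficients of representations $u_1\ot u\ot u_2$, with $u_1,u_2$ representations of $K$. By Frobenius reciprocity these do not contain the trivial representation, so both sides of \eqref{indep} vanish.

Finally, the argument can be repeated with $K_q$ in place of $K$. This composes $\varpi$ with the unital linear bijection $\cO\to\cO'$ taking $V$ to $V'$, so it leads to the same space $B_0$. This proves \eqref{indep} for $\cO'$.
\end{proof}

Let $M$ be the $\sigma$-weakly closed span of $XB$ in $P$. By \eqref{cov} and Lemma \ref{B} we have $BX\subset\mathrm{span}\,XB$, so $M$ is a von Neumann algebra. Put
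\[ \Phi=V_{12}U_{13}\,(\id\ot\alpha)(V)^*\in L\ot X\ot Y. \]

\begin{lem}\label{gen}
We have $\Phi\in M\ot X\ot Y$ and
\begin{equation}\label{Phi}
(\id\ot\id\ot r)\Phi=1,\qquad(\id\ot\id\ot r')\Phi=\Theta_{12}^*\,(\id\ot\delta')(\Theta).
\end{equation}
The algebra $M$ is generated by $X$ and the entries of $\Theta$, and
\begin{equation}\label{twist} \Theta\,\delta(x)\,\Theta^*=\delta'(x)\qquad(x\in X). \end{equation}
\end{lem}

\begin{proof}
Formulas \eqref{Phi} follow from \eqref{act} and the definitions of $\delta$ and $\delta'$. Formula \eqref{twist} follows from \eqref{cov}. By \eqref{j},
\[ (\id\ot\delta_Y)\Psi=U_{12}U_{13}\,(\id\ot(j\ot\id)\alpha)(V)^*=\Psi_{12}\,(\id\ot j\ot\id)(\Phi). \]
Applying $r$ to the second leg turns the right side into $\Phi$, so the entries of $\Phi$ lie in $B$. The same formula and \eqref{Phi} express $\Psi^{u\ot u_1}$ in terms of $\Psi^u$ and $\Theta$, whenever $u_1$ is a representation of $K$ or of $K_q$. Induction on the length of words shows that the entries of $\Theta$ and $\Theta^*$ generate $B$.
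\end{proof}

Reading $V$ as an element of $P\ot P$, we define an injective normal homomorphism $\beta:P\to P\ot P$ by
\[ \beta(y)=V\gamma(y)V^*. \]

\begin{lem}\label{beta}
The map $\beta$ is a symmetry of $P$ with coefficients in $M$. We have $\beta|_X=\delta$ and $(\beta\ot\id)\Psi=\Phi\,\Psi_{23}$, so that $\beta(M)\subset M\ot M$. Every symmetry $\theta$ satisfies
\begin{equation}\label{comm} (\theta\ot\id)\beta=(\id\ot\beta)\theta. \end{equation}
\end{lem}

\begin{proof}
By \eqref{cov}, $\beta(x)=V(x\ot1)V^*=\delta(x)$ and
\[ (\beta\ot\id)U=V_{12}U_{13}U_{23}V_{12}^*=\Phi\,U_{23}. \]
Hence $\beta(P)\subset M\ot P$. By \eqref{Phi} we get $(\beta\ot\id)V=V_{23}$. So $\beta(c)=1\ot c$ for $c\in\cO$, and $(\beta\ot\id)\Psi=\Phi U_{23}Z_{23}^*=\Phi\Psi_{23}$. The second leg of $V$ is fixed by $\gamma$, so
\[ (\id\ot\gamma)\beta(y)=V_{12}\,(\id\ot\Delta_\cA)\gamma(y)\,V_{12}^*=V_{12}\,(\gamma\ot\id)\gamma(y)\,V_{12}^*=(\beta\ot\id)\gamma(y). \]
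Thus $\beta$ is a symmetry. For any symmetry $\theta$ we have $(\theta\ot\id)V=V_{23}$, whence
\[ (\theta\ot\id)\beta(y)=V_{23}\,(\id\ot\gamma)\theta(y)\,V_{23}^*=(\id\ot\beta)\theta(y).\qedhere \]
\end{proof}

\begin{tw}\label{lcqg}
Let $\Delta=\beta|_M$. Then $(M,\Delta)$ is a locally compact quantum group with separable predual. The weight $\varphi=\tr\circ E|_M$ is both left and right invariant. More precisely,
\begin{equation}\label{inv} (\id\ot E)\Delta(a)=\delta(Ea)=(E\ot\id)\Delta(a)\qquad(a\in M). \end{equation}
\end{tw}

\begin{proof}
Coassociativity is \eqref{comm} for $\theta=\beta$. The algebra $M$ acts on a separable Hilbert space. Since $V\in P\ot X$ and $E|_L=h(\cdot)1$,
\[ (\id\ot E)\beta(y)=V\,(\id\ot E)\gamma(y)\,V^*=V(Ey\ot1)V^*=\delta(Ey). \]
This is the first equality in \eqref{inv}.

By normality and the module property of $E$, it suffices to prove the second equality for the entries of $\Psi^u$ with $u$ irreducible. Let $\Phi^u$ be the corresponding block in the last leg of $\Phi$. If $u$ is a representation of $K$, then $\Psi^u=1$ and there is nothing to prove. Otherwise the entries of $\Psi^u$ and $\Phi^u$ are sums of terms $c_1u_{kl}c_2$ with $c_1,c_2\in\cO$, on which $h$ vanishes. So $(E\ot\id)\Psi^u=0$ and
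\[ (E\ot\id\ot\id)(\Delta\ot\id)\Psi^u=\big((h\ot\id\ot\id)\Phi^u\big)\Psi^u=0. \]

The weight $\varphi$ is normal, semifinite and faithful, as $E$ is a faithful normal conditional expectation onto $X\subset M$. For $a\in M_+$ and a normal state $\omega$ on $M$, \eqref{inv} gives
\[ \varphi((\omega\ot\id)\Delta(a))=\tr((\omega\ot\id)\delta(Ea))=\varphi(a). \]
Right invariance follows in the same way.
\end{proof}

From now on $\QG$ denotes the dual of $(M,\Delta)$. The inclusion $X\subset M$ intertwines the coproducts, so $K$ is a closed quantum subgroup of $\QG$ in the sense of Vaes. We record one more consequence of Lemma \ref{beta} and \eqref{Phi}:
\begin{equation}\label{DTheta} (\Delta\ot\id)\Theta=\Theta_{12}^*\,(\id\ot\delta')(\Theta)\,\Theta_{23}. \end{equation}

\section{The modular group of the Haar weight}

The difference between the two dimension functions becomes visible in the modular group $\sigma$ of $\varphi$. Let $z$ be the positive central element affiliated with $X$ given by $z_v=d_v/n_v$. Then $\psi=\tr(z\rho\,\cdot)$.

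\begin{tw}\label{modular}
For all $t\in\mathbb R$ we have $\sigma_t|_X=\id$ and
\[ (\sigma_t\ot\id)\Theta=\delta'(z^{it})\,(z^{-it}\ot z^{it})\,\Theta. \]
\end{tw}

\begin{proof}
The first statement holds because $\varphi$ is a trace on $X$ composed with a conditional expectation.

Fix $v\in I$. Let $u$ be the $v$-block of $V'$, and $\delta'_v:X\to X\ot B(H_v)$ the $v$-component of $\delta'$. Consider the normal positive map
\[ F'(y)=(E\ot\id)(u^*yu),\qquad y\in M\ot B(H_v). \]
Take $y=xb\ot e_{kl}$ with $x\in X$ and $b\in B$. By \eqref{cov} and \eqref{indep}, the $(s,s')$ entry of $F'(y)$ is
\[ E(u_{ks}^*\,xb\,u_{ls'})=h(b)\sum_m h(u_{ms}^*u_{ls'})\;u_{km}^*\cdot x. \]
By (C2) and normality, $F'(y)=T'((E\ot\id)y)\ot1$ for all $y$, where $T':X\ot B(H_v)\to X$ is the normal positive map given by
\[ T'(x\ot e_{kl})=d_v^{-1}\sum_m(\rho_v)_{lm}\;u_{km}^*\cdot x. \]

Since $u^*\delta'_v(x)=(x\ot1)u^*$, we have $T'(\delta'_v(x)y)=xT'(y)$. For finitely supported $x$, right invariance of $\psi$ shows that $\psi(u_{km}^*\cdot x)$ equals $\psi(x)$ if $k=m$ and $0$ otherwise. Hence $\psi\circ T'=d_v^{-1}\psi\ot\Tr(\rho_v\,\cdot)$. For finitely supported $y\in X\ot B(H_v)$ we conclude that
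\begin{align*}
\tr(T'y)&=\psi\big(T'(\delta'_v(z\rho)^{-1}y)\big)\\
&=d_v^{-1}(\tr\ot\Tr)\big((z\rho\ot\rho_v)\,\delta'_v(z\rho)^{-1}y\big)=(\tr\ot\Tr)(\kappa'y),
\end{align*}
where, as $\delta'(\rho)=\rho\ot\rho$,
\[ \kappa'=d_v^{-1}(z\ot1)\,\delta'_v(z)^{-1}. \]
This identity determines the normal weight $\tr\circ T'$ on the product of matrix algebras $X\ot B(H_v)$.

Put $\omega=\varphi\ot\Tr$. The positive non-singular operator $\kappa'$ is affiliated with $X\ot B(H_v)$, which lies in the centraliser of $\omega$. We have shown that $\tr\circ T'\circ(E\ot\id)$ is the weight $\omega_{\kappa'}$ with density $\kappa'$ relative to $\omega$. The same computation for $K$ gives maps $F$ and $T$, and the scalar density $\kappa=n_v^{-1}$.

Let $\Theta^v$ be the $v$-block of $\Theta=V'V^*$. Then $F'(\Theta^vy\Theta^{v*})=F(y)$ by the definitions, so $\omega_{\kappa'}(\Theta^v\cdot\Theta^{v*})=\omega_\kappa$. Taking Connes cocycle derivatives with respect to $\omega$ gives
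\[ \Theta^{v*}\,\kappa'^{\,it}\,(\sigma_t\ot\id)(\Theta^v)=\kappa^{it}. \]
Thus $(\sigma_t\ot\id)\Theta^v=z_v^{it}(z^{-it}\ot1)\delta'_v(z^{it})\Theta^v$, as claimed.
\end{proof}

\section{Finite-dimensional representations and admissibility}

We begin with two known lemmas, valid for the dual of any locally compact quantum group. For the first compare \cite{MRW}, and for the second \cite{DDS}. We include the short proofs. For a unitary representation $\cU$ of $\QG$ put $\cU_t=(\id\ot\tau_t)\cU$.

\begin{lem}\label{corr}
The formula $\theta(a)=\cU^*(1\ot a)\cU$ gives a bijection between unitary representations $\cU$ of $\QG$ on $H$ and normal homomorphisms $\theta:M\to B(H)\ot M$ satisfying
\begin{equation}\label{transl} (\theta\ot\id)\Delta=(\id\ot\Delta)\theta. \end{equation}
The representation $\cU_t$ corresponds to $(\id\ot\sigma_t)\theta\sigma_{-t}$.
\end{lem}

\begin{proof}
The identity $W_{23}\cU_{12}W_{23}^*=\cU_{12}\cU_{13}$ defining a representation can be written as
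\begin{equation}\label{UW} (\theta\ot\id)W=\cU_{13}W_{23}. \end{equation}
Taking slices, we see that $\theta(M)\subset B(H)\ot M$ and that \eqref{transl} holds. Also, $\cU$ is determined by $\theta$.

Conversely, let $\theta$ satisfy \eqref{transl} and put $C=(\theta\ot\id)(W)W_{23}^*$. Then $(\id\ot\Delta\ot\id)C=C_{124}$. So the middle leg of $C$ is scalar, and \eqref{UW} holds for a unitary $\cU\in B(H)\ot\hat M$. Applying $\Delta_\QG$ to the last leg shows that $\cU$ is a representation. It implements $\theta$, since \eqref{UW} determines $\theta$.

The last claim holds because $\nabla^{it}$ implements both $\sigma_t$ and $\tau_t$.
\end{proof}

\begin{lem}\label{adm}
If $\cU$ is admissible, then $\cU_t$ is unitarily equivalent to $\cU$ for all $t$. If $\cU_t=\cU$ for all $t$, then $\cU$ is admissible.
\end{lem}

\begin{proof}
Let $\cU$ be admissible. By \cite{Wor1} its entries generate a compact quantum group, so the invertible representation $\overline\cU$ is similar to a unitary one. In a suitable orthonormal basis there are therefore numbers $f_k>0$ such that $(f_k\,\cU_{kl}^*f_l^{-1})_{k,l}$ is a unitary representation. Applying $S$ to this representation and to $\cU$ gives $S^2(\cU_{kl})=(f_k/f_l)^2\cU_{kl}$. An eigenvector of the analytic generator with positive eigenvalue is an eigenvector of the group. Hence $\tau_t(\cU_{kl})=(f_k/f_l)^{\pm2it}\cU_{kl}$, and $\cU_t$ is conjugate to $\cU$ by a diagonal unitary.

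If $\cU_t=\cU$ for all $t$, then $\cU_{kl}^*=S(\cU_{lk})=R(\cU_{lk})$. As $R$ is a $^*$-antiautomorphism, $\overline\cU$ is unitary.
\end{proof}

Let $\Omega$ be a matching for $\pi$, and $\theta=\theta_{\pi,\Omega}$ the symmetry from Theorem \ref{sym}. Then
\begin{equation}\label{thTheta}
(\theta\ot\id)\Theta=\Omega_{12}^*V'_{23}\Omega_{12}V_{23}^*=\Omega_{12}^*\,(\id\ot\delta')(\Omega)\,\Theta_{23}.
\end{equation}
By Lemma \ref{gen}, $\theta(M)\subset B(H)\ot M$. By \eqref{comm} the restriction of $\theta$ to $M$ satisfies \eqref{transl}. So it corresponds to a unitary representation $\cU_{\pi,\Omega}$ of $\QG$. Since $\theta|_X=(\pi\ot\id)\delta$, the restriction of $\cU_{\pi,\Omega}$ to $K$ is $\pi$.

\begin{tw}\label{class}
The map $(\pi,\Omega)\mapsto\cU_{\pi,\Omega}$ is a bijection onto the set of unitary representations of $\QG$ on $H$, and it commutes with conjugation by unitaries of $H$. Moreover
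\begin{equation}\label{flow}
(\cU_{\pi,\Omega})_t=\cU_{\pi,\,D_\pi^{-it}\Omega},\qquad\text{where}\quad D_\pi=(\pi\ot\id)\big(\delta'(z)(z^{-1}\ot z^{-1})\big).
\end{equation}
\end{tw}

\begin{proof}
The pair $(\pi,\Omega)$ is recovered from $\theta=\theta_{\pi,\Omega}$ by
\begin{equation}\label{recover}
\pi=(\id\ot\eps)\theta|_X,\qquad\Omega=(\id\ot\eps\ot\id)\Xi,\qquad\text{where}\quad\Xi=(\theta\ot\id)(\Theta)\,\Theta_{23}^*.
\end{equation}
This gives injectivity and the statement about conjugation.

Now let $\theta$ be any normal homomorphism satisfying \eqref{transl}. Observe that if $a\in M$ and $\Delta(a)\in M\ot X$, then $\Delta(a)=\Delta(Ea)$ by \eqref{inv}, so $a\in X$. By \eqref{transl} it follows that $\theta(X)\subset B(H)\ot X$. Define $\pi$ and $\Xi$ by \eqref{recover}. Applying $\eps$ to the middle leg of \eqref{transl} gives $\theta|_X=(\pi\ot\id)\delta$.

From \eqref{transl} and \eqref{DTheta} we obtain
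\[ (\id\ot\Delta\ot\id)\Xi=\Theta_{23}^*\,\Xi_{123}^*\,(\id\ot\id\ot\delta')(\Xi)\,\Theta_{23}. \]
The third leg of the right side lies in $X$. By the observation above, $\Xi\in B(H)\ot X\ot X$, so $\Omega$ can be defined by \eqref{recover}. Conjugating by $\Theta_{23}$ and using \eqref{twist}, we get
\[ (\id\ot\delta'\ot\id)\Xi=\Xi_{123}^*\,(\id\ot\id\ot\delta')(\Xi). \]
Applying $\eps$ to the second leg yields $\Xi=\Omega_{12}^*(\id\ot\delta')(\Omega)$.

We check that $\Omega$ is a matching. We have $(\id\ot\eps)\Omega=1$ because $(\id\ot\eps)\Theta=1$. Applying $\theta\ot\id$ to \eqref{twist} gives
\[ \Xi\,(\id\ot\delta')\theta(x)\,\Xi^*=(\theta\ot\id)\delta'(x), \]
and applying $\eps$ to the middle leg gives \eqref{match}. By \eqref{thTheta}, $\theta$ and $\theta_{\pi,\Omega}$ agree on the generators of $M$. This proves surjectivity.

Finally let $\theta_t=(\id\ot\sigma_t)\theta\sigma_{-t}$ and $g_t=\delta'(z^{it})(z^{-it}\ot z^{it})\in X\ot X$. By Theorem \ref{modular}, $\theta_t|_X=\theta|_X$ and
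\[ (\theta_t\ot\id)\Theta=(\theta\ot\id)(g_{-t})\,\Xi\,(g_t)_{23}\,\Theta_{23}. \]
Since $(\eps\ot\id)g_t=z^{2it}$ is central, \eqref{recover} shows that the matching of $\theta_t$ is
\[ (\pi\ot\id)(g_{-t})\,\Omega\,(1\ot z^{2it})=D_\pi^{-it}\Omega.\qedhere \]
\end{proof}

We can now prove the main result.

\begin{tw}\label{main}
Every finite-dimensional unitary representation of $K$ is the restriction of a unitary representation of $\QG$ on the same space. For a finite-dimensional unitary representation $\cU$ of $\QG$ the following are equivalent:
\begin{enumerate}
\item[(i)] $\cU$ is admissible;
\item[(ii)] the restriction of $\cU$ to $K$ is trivial;
\item[(iii)] $\cU_t=\cU$ for all $t\in\mathbb R$.
\end{enumerate}
If these conditions fail, then $\cU_t$ is unitarily equivalent to $\cU$ only for $t$ in a discrete subset of $\mathbb R$.
\end{tw}

\begin{proof}
The first statement follows from the existence of matchings. Write $\cU=\cU_{\pi,\Omega}$. If $\pi$ is a multiple of $\eps$, then $D_\pi=1$, so (ii) implies (iii) by \eqref{flow}. By Lemma \ref{adm}, (iii) implies (i). By the same lemma, it remains only to prove the last statement of the theorem under the assumption that $\pi$ is not trivial.

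Let $D_{\pi,v}$ be the block of $D_\pi$ acting on $H\ot H_v$. It is a positive invertible matrix. For each irreducible summand $p$ of $\pi$ and each $w\in I$, the space $H_p\ot H_v$ contributes the eigenvalue $z_w/(z_pz_v)$ with multiplicity $N_{pv}^wn_w$. The sum of these eigenvalues is
\[ \sum_w\frac{N_{pv}^w\,n_wz_w}{z_pz_v}=\frac{1}{z_pz_v}\sum_wN_{pv}^w\,d_w=\frac{d_pd_v}{z_pz_v}=n_pn_v. \]
So the eigenvalues of $D_{\pi,v}$ have arithmetic mean $1$.

Choose a summand $p\neq0$ of $\pi$ and take $v=\bar p$. The term $w=0$ gives the eigenvalue $z_p^{-2}$, which differs from $1$ by \eqref{dim}. By the inequality between the geometric and arithmetic means,
\[ 0<\det D_{\pi,v}<1. \]

Suppose that $\cU_t$ is unitarily equivalent to $\cU$. By Theorem \ref{class}, the $v$-block $\Omega_v$ of $\Omega$ is then conjugate to $D_{\pi,v}^{-it}\Omega_v$. Taking determinants gives $(\det D_{\pi,v})^{it}=1$, which confines $t$ to a discrete subgroup of $\mathbb R$.
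\end{proof}

\section{The example of $SU(2)$ and remarks on weak mixing}

Let $K=SU(2)$. Then $I=\{0,1,2,\ldots\}$, $n_v=v+1$ and $d_v=[v+1]$, where $[n]=(q^n-q^{-n})/(q-q^{-1})$. Let $\pi$ be the fundamental representation, whose Bratteli diagram is the half-line. For each $v\geq1$ the block $\Omega_v$ of a matching is unique up to two phases, one for each edge at $v$. The matrix $D_{\pi,1}$ has the eigenvalue $4[3]/(3[2]^2)$ with multiplicity three and the simple eigenvalue $4/[2]^2$. Its determinant is
\[ \frac{256\,[3]^3}{27\,[2]^8}<1. \]

\begin{cor}
There is a second countable locally compact quantum group with a two-dimensional unitary representation that is not admissible. In particular, the admissibility conjecture is false.
\end{cor}

\begin{proof}
Apply Theorem \ref{main} to $\cU_{\pi,\Omega}$ for any matching $\Omega$.
\end{proof}

A one-dimensional representation equals its transpose, so the dimension cannot be lowered.

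The contragredient of $\cU$ is the unitary representation $\cU^c=(R(\cU_{lk}))_{k,l}$. Weak mixing of $\cU$ means that the tensor product $\cU_{13}\cU^c_{23}$ has no non-zero invariant vector (see \cite{Vis}). For a locally compact group this never happens in finite dimension.

\begin{cor}
Let $K$ be as in Section 1, and let $\pi$ be a non-trivial irreducible representation of $K$. Then $\cU_{\pi,\Omega}$ is irreducible and weakly mixing, for every matching $\Omega$.
\end{cor}

\begin{proof}
Put $\cU=\cU_{\pi,\Omega}$. An operator on $H$ commuting with $\cU$ commutes with $\theta_{\pi,\Omega}(X)$, hence with $\pi(X)$, and so is scalar. The slices $(\id\ot\omega)\cU$ form a $^*$-algebra, which is therefore $B(H)$.

A non-zero invariant vector can be viewed as a scalar matrix $\xi\neq0$ with $\cU\,\xi\,R(\cU)=\xi$, where $R$ is applied entrywise. Then $\cU^*\xi=\xi R(\cU)$, so the range of $\xi$ is invariant under all slices of $\cU^*$. Hence $\xi$ is invertible. Transposing gives $\overline\cU=(\xi^t)^{-1}\cU^c\xi^t$. Thus $\cU$ is admissible, contrary to Theorem \ref{main}.
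\end{proof}

\begin{rem}
The symmetry $\theta_{\pi,\Omega}$ fixes the root of the diagram, that is, the central projection of $X$ at $v=0$, exactly when $\pi$ is trivial. In that case a matching is an arbitrary family of unitaries on $H$ indexed by $I\setminus\{0\}$. Such families are the representations on $H$ of $C^*(\mathbb F_\infty)$, which is the inductive limit, in the sense of \cite[Lemma 1.1]{BGS}, of the compact quantum groups $C^*(\mathbb F_n)$ attached to finite sets of vertices. So by Theorem \ref{main} the admissible representations of $\QG$ are precisely those seen by the rooted, compact construction.
\end{rem}

\begin{thebibliography}{MRW}

\bibitem[BGS]{BGS} J.~Bhowmick, D.~Goswami and A.~Skalski, \emph{Quantum isometry groups of $0$-dimensional manifolds}, Trans. Amer. Math. Soc. \textbf{363} (2011), 901--921.

\bibitem[DDS]{DDS} B.~Das, M.~Daws and P.~Salmi, \emph{Admissibility conjecture and Kazhdan's property (T) for quantum groups}, J. Funct. Anal. \textbf{276} (2019), 3484--3510.

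\bibitem[Da]{Daws} M.~Daws, \emph{Remarks on the quantum Bohr compactification}, Illinois J. Math. \textbf{57} (2013), 1131--1171.

\bibitem[DCD]{DCD} K.~De Commer and J.~R.~Dzokou Talla, \emph{Invariant integrals on coideals and their Drinfeld doubles}, Int. Math. Res. Not. (2024).

\bibitem[KV]{KV} J.~Kustermans and S.~Vaes, \emph{Locally compact quantum groups in the von Neumann algebraic setting}, Math. Scand. \textbf{92} (2003), 68--92.

\bibitem[MRW]{MRW} R.~Meyer, S.~Roy and S.~L.~Woronowicz, \emph{Homomorphisms of quantum groups}, M\"unster J. Math. \textbf{5} (2012), 1--24.

\bibitem[NT]{NT} S.~Neshveyev and L.~Tuset, \emph{Compact quantum groups and their representation categories}, Cours Sp\'ecialis\'es 20, Soc. Math. France, 2013.

\bibitem[Ro]{Rol} L.~Rollier, \emph{Equivariant Tannaka--Krein reconstruction and quantum automorphism groups of discrete structures}, preprint (2024).

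\bibitem[RV]{RV} L.~Rollier and S.~Vaes, \emph{Quantum automorphism groups of connected locally finite graphs and quantizations of discrete groups}, Int. Math. Res. Not. (2024).

\bibitem[Sch]{Sch} P.~Schauenburg, \emph{Hopf bimodules, coquasibialgebras, and an exact sequence of Kac}, Adv. Math. \textbf{165} (2002), 194--263.

\bibitem[So]{Sol} P.~M.~So{\l}tan, \emph{Quantum Bohr compactification}, Illinois J. Math. \textbf{49} (2005), 1245--1270.

\bibitem[VV]{VV} S.~Vaes and L.~Vainerman, \emph{Extensions of locally compact quantum groups and the bicrossed product construction}, Adv. Math. \textbf{175} (2003), 1--101.

\bibitem[Vi]{Vis} A.~Viselter, \emph{Weak mixing for locally compact quantum groups}, Ergodic Theory Dynam. Systems \textbf{37} (2017), 1657--1680.

\bibitem[Wa]{Wang} S.~Wang, \emph{Free products of compact quantum groups}, Comm. Math. Phys. \textbf{167} (1995), 671--692.

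\bibitem[Wo1]{Wor1} S.~L.~Woronowicz, \emph{A remark on compact matrix quantum groups}, Lett. Math. Phys. \textbf{21} (1991), 35--39.

\bibitem[Wo2]{Wor2} S.~L.~Woronowicz, \emph{From multiplicative unitaries to quantum groups}, Internat. J. Math. \textbf{7} (1996), 127--149.

\end{thebibliography}

\end{document}
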